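# Anomalous Heat Release of Organic Glasses from Tunneling Systems with Moving Barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat release of organic glasses decays more slowly than $1/t$ but keeps the $T_1^2-T_0^2$ law of the standard tunneling model. It also fails to saturate at the usual freezing temperature. We show that no fixed barrier distribution that is flat in energy can combine the first two properties. We then solve the tunneling model with barriers that move under local stress during the measurement. When the stress comes from the elastic fields of slow centres, all high barriers are discharged with the same time dependence. This yields the empirical heat release formula with the observed low-temperature amplitudes, a barrier-independent relaxation time, and an explicit law for the giant heat release. No temperature-dependent barrier is needed.

## I. Introduction

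We first recall what is known about the heat release of two-level systems (TLSs). After cooling from $T_1$ to $T_0$, the standard tunneling model (STM) [3] gives

$$\dot Q=\frac{Q_n}{t},\qquad Q_n=q\,(T_1^2-T_0^2),\qquad q=\frac{\pi^2k_B^2}{24}P_0V_s. \tag{1}$$

Here $P_0$ is the spectral density and $V_s$ the sample volume. Thermal activation during cooling makes $Q_n$ saturate at a freezing temperature $T_n^*$ of a few kelvin [4].

Sahling, Koláč, Katkov and Osipov [1] collected data on five organic glasses and found three features.

1. The decay is close to $t^{-a}$ with $0.5<a<0.8$ and ends in a cutoff. They described it by
$$\dot Q=\frac{Q_n}{t}+\Big(\frac{Q_a}{t}+P_{ax}\Big)e^{-t/\tau}, \tag{2}$$
or by a variant in which the exponential multiplies all terms.
2. At low $T_1$ the fitted amplitudes, including $P_{ax}$, are proportional to $T_1^2-T_0^2$.
3. The heat release keeps growing far above $T_n^*$. This is the giant heat release.

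Following Ref. [2], they attributed these features to anomalous TLSs whose barriers are lowered by stress during cooling. The term $P_{ax}$ was modelled by a $\delta$-like peak in the distribution of relaxation times. For epoxy resin they fitted a barrier that falls from about 2800 K to 140 K on cooling. As origins of the slow decay they suggested either a continuing growth of local stress or an unknown relaxation channel that is independent of barrier height. Neither was worked out.

Other treatments of related anomalies use modified but fixed distributions [5–7], or a static stress [8]. Recent work on stored energy in cryogenic devices uses ordinary TLS relaxation [9] or TLS avalanches [10]. There is, however, evidence of additional slow motion at low temperature. Single-molecule spectra in some organic glasses drift and jump [11], and thermal stress in glued samples keeps relaxing after cooldown [12].

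In this paper we turn the first suggestion of Ref. [1] into a solvable model, and show that it also supplies the channel sought in the second. The main result is Eq. (15). We report no new measurements or fits. All experimental statements about heat release are taken from Refs. [1,2].

## II. Heat release of tunneling systems with moving barriers

### A. Model

Slow TLSs are strongly asymmetric, so we identify their energy $E$ with the asymmetry. Below the crossover to thermal activation, their relaxation rate is

$$\Gamma=w(E)e^{-u},\qquad u=\frac{2V}{E_0},\qquad w(E)=w_0E\coth\frac{E}{2k_BT_0}.$$

Here $V$ is the barrier and $E_0$ the zero-point energy. The STM density is $\frac12P_0\,dE\,du$ for $0<u<u_{max}$. The TLSs seen in an ordinary measurement have $u\approx u_m$, the typical value of $\ln(wt)$, which is about 30 [2].

We make three assumptions.

- **(i)** As in Ref. [1], stress changes the barrier and not $E$. Thus $u\to u-X(t)$, where $X(0)=0$ and $X$ is proportional to the change of local stress.
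- **(ii)** The statistics of $X$ do not depend on $E$, $u$, the state of the TLS, or $T_1$.
- **(iii)** At $t=0$ each TLS has the occupation $n(E,T_f)=1/(e^{E/k_BT_f}+1)$. Here $T_f=\min\{T_1,T^*(u)\}$, and the freezing temperature $T^*(u)=T_n^*u/u_m$ is proportional to the barrier.

We write $T_a^*=T^*(u_{max})$. "Low $T_1$" means that $T_f=T_1$ for all TLSs that contribute.

The excess occupation decays at the instantaneous rate $\Gamma e^{X(t)}$, as in any rate process with dynamical disorder [13]. Its mean surviving fraction is therefore

$$S(t,x)=\Big\langle \exp\Big(-e^{-x}\frac{I(t)}{t}\Big)\Big\rangle,\qquad I(t)=\int_0^te^{X(s)}ds,\qquad x=u-\ln(wt). \tag{3}$$

The variable $x$ measures how far a barrier lies above the ordinary measuring window. Its largest value is $x_{max}$. The heat released up to time $t$ is

$$Q(t)=\frac{P_0V_s}{2}\int_0^\infty\! dE\,E\int_0^{u_{max}}\! du\;\delta n\,[1-S(t,x)], \tag{4}$$

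where $\delta n=n(E,T_f)-n(E,T_0)$. We will repeatedly use $\frac12P_0V_s\int_0^\infty E\,n(E,T)\,dE=qT^2$.

### B. Fixed barriers

Let $X=0$, and replace the flat density by any $P(u)$ that is independent of $E$ and of the temperatures. Steps and $\delta$-peaks are allowed, provided the weight per unit interval of $u$ is bounded. Define the local exponents

$$a=-t\,\partial_t\ln\dot Q,\qquad b=(T_1\partial_{T_1}+T_0\partial_{T_0})\ln\dot Q .$$

**Result 1.** *At low $T_1$, every such distribution gives*

$$a+b=3. \tag{5}$$

*Moreover, suppose $\dot Q\propto T_1^2-T_0^2$ on an interval of $T_1$, at a single $t$ and a single $T_0$. Then $\dot Q\propto1/t$ at all times.*

*Derivation.* We have

$$\dot Q=\frac{V_s}{t}\int_0^\infty dE\,E\,\delta n\,\kappa(wt),\qquad \kappa(y)=\int du\,P(u)\,ye^{-u}\exp(-ye^{-u}).$$

Multiply $E$, $T_0$ and $T_1$ by $s$, and divide $t$ by $s$. This leaves $wt$ and $\delta n$ unchanged and multiplies $\dot Q$ by $s^3$. Differentiating at $s=1$ gives Eq. (5).

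For the second statement, subtract from $\kappa(w(E)t)$ the constant that reproduces the assumed law, and call the bounded remainder $h(E)$. The function $H(T)=\int h\,E\,n(E,T)\,dE$ is analytic for $T>0$ and constant on an interval. It tends to zero as $T\to0$, so it vanishes identically.

In the variable $\ln E$, the quantity $H/T^2$ is a convolution of $h$ with an integrable kernel. The Fourier transform of the kernel is proportional to

$$\Gamma(2+i\omega)\,(1-2^{-1-i\omega})\,\zeta(2+i\omega),$$

which has no real zeros. By Wiener's Tauberian theorem, the translates of such a kernel span $L^1$, so $h=0$. Thus $\kappa$ is constant on an interval. Being analytic, it is constant everywhere, and $\dot Q\propto1/t$. ∎

For power-law distributions this link between the exponents is known [7], and Ref. [1] notes the case $a=1/2$, $b=5/2$. Equation (5) shows that no other shape avoids it. In particular, a $\delta$-peak has $a=0$ for $t\ll\tau$. It therefore gives a cubic temperature law for $P_{ax}$, whereas the observed law is quadratic.

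### C. Moving barriers

At low $T_1$ we can differentiate Eq. (4) and integrate over $u$ exactly:

$$\dot Q=\frac{P_0V_s}{2}\int_0^\infty dE\,E\,\delta n\,\Big\langle\frac{e^{X(t)}}{I(t)}\,W\Big\rangle,\qquad W=e^{-wIe^{-u_{max}}}-e^{-wI}. \tag{6}$$

The factor $W$ describes the two ends of the barrier distribution. It equals 1 for an unbounded distribution, which is also the idealization behind Eq. (1).

**Result 2.** *For $W=1$ and any barrier motion for which the average is finite,*

$$\dot Q=q\,(T_1^2-T_0^2)\,\big\langle e^{X(t)}/I(t)\big\rangle. \tag{7}$$

*If $X$ has stationary independent increments, or is a mixture of such processes, then*

$$\dot Q=\frac{Q_n}{t}\Big\langle\frac{X(t)}{1-e^{-X(t)}}\Big\rangle. \tag{8}$$

*If the barriers diffuse without drift, with any spread of diffusion constants for which this average is finite, then $b=2$ and $1/2<a<1$ at all times.*

*Derivation.* For $W=1$ the average in Eq. (6) does not depend on $E$, which gives Eq. (7).

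Equation (8) follows from a cyclic identity for exponential functionals, due to Chaumont, Hobson and Yor [14]. We include the argument. Cut the path at time $v$ and exchange the two pieces of increments. This preserves both the law of the path and $X\equiv X(t)$. It changes $I(t)$ into $I_v=e^{-X(v)}B(v)$, where

$$B(v)=I(t)+(e^{X}-1)I(v).$$

Since $B'(v)=(e^X-1)e^{X(v)}$ and $B(t)/B(0)=e^X$,

$$\int_0^t\frac{e^{X}}{I_v}\,dv=\frac{e^X}{e^X-1}\ln\frac{B(t)}{B(0)}=\frac{X}{1-e^{-X}}.$$

The mean of the left side is $t\langle e^X/I\rangle$, which proves Eq. (8).

For diffusion, $X$ is symmetric and scales as $t^{1/2}$. The average in Eq. (8) then equals $\langle\chi\rangle$ with $\chi=(X/2)\coth(X/2)$, and

$$1-a=\frac{\langle X\chi'\rangle}{2\langle\chi\rangle},\qquad X\chi'=\chi-\frac{(X/2)^2}{\sinh^2(X/2)}.$$

For $X\ne0$ we have $0<X\chi'<\chi$, which gives the bounds on $a$. ∎

Moving barriers thus combine a slow decay with the exact quadratic law.

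### D. Stress produced by elastic centres

We now derive $X$ from randomly placed centres whose elastic strength changes slowly. The dilatation centres invoked in Ref. [1] are an example. The field of a centre falls as $r^{-3}$ and has zero angular mean, so

$$X(t)=\sum_j\xi_jZ_j(t).$$

The number of couplings $\xi_j$ above a given magnitude is a volume, and is inversely proportional to that magnitude. The couplings therefore form a Poisson set with intensity $c\,d\xi/(\pi\xi^2)$, where $c$ is proportional to the concentration of centres. We sum symmetrically in $\xi$.

The histories $Z_j$ are independent copies of a right-continuous process $Z$ with $Z(0)=0$, and are independent of the couplings. The process may be deterministic or random.

At a fixed time,

$$\langle e^{ikX}\rangle=\exp\Big[-c\int\frac{d\xi}{\pi\xi^2}\langle1-\cos k\xi Z\rangle\Big]=e^{-\Omega|k|},\qquad \Omega(t)=c\langle|Z(t)|\rangle .$$

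This is the Lorentzian familiar from spectral diffusion [15]. The heat release is governed by a related quantity, the mean range of a history, which we assume finite:

$$N(t)=c\,\Big\langle\sup_{s<t}Z(s)-\inf_{s<t}Z(s)\Big\rangle. \tag{9}$$

**Result 3.** *At fixed $t$, as $x\to\infty$, and uniformly for bounded $c$,*

$$1-S(t,x)=\frac{N(t)}{\pi x}\,[1+o(1)]+O(e^{-x/2}). \tag{10}$$

Without stress, $1-S\simeq e^{-x}$. Stress replaces this by $1/x$, and **the time dependence becomes the same for every high barrier**.

*Derivation.* We use the principle that a large excursion is caused by a single term, which is known for suprema of such sums [16].

Let $M=\sup_{s<t}|Z|$, $m_j=|\xi_j|M_j$ and $\mu=2c\langle M\rangle/\pi$. The $m_j$ form a Poisson set with intensity $\mu\,dm/m^2$. Fix $0<\epsilon<1$ and divide the centres into three independent classes:

- weak, with $m_j\le1$;
- intermediate, with $1<m_j\le\epsilon x$;
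- strong, with $m_j>\epsilon x$.

Write $F=1-\exp(-e^{-x}I/t)$, so that $1-S=\langle F\rangle$.

*Step 1: the background.* Let $X_w$ be the field of the weak centres. Since $\cosh v-1\le v^2$ for $|v|\le1$, the Poisson exponential formula gives

$$\langle e^{\pm X_w(s)}\rangle\le e^{\mu}.$$

The field of the intermediate centres is bounded by the sum $Y$ of their $m_j$. This sum has mean $\mu\ln(\epsilon x)$ and variance at most $\mu\epsilon x$.

*Step 2: no strong centre.* In this case $F\le e^{Y-x}\,t^{-1}\int_0^te^{X_w}ds$. For large $x$ we have $\langle Y\rangle<x/4$. By Chebyshev's inequality, the contribution to $\langle F\rangle$ is at most

$$\mathrm{Prob}(Y>x/2)+e^{\mu-x/2}\le\frac{16\mu\epsilon}{x}+e^{\mu-x/2}.$$

*Step 3: two or more strong centres.* This has probability at most $(\mu/\epsilon x)^2$, which is $c\cdot o(1/x)$.

*Step 4: exactly one strong centre.* Write its coupling as $\xi=xy$. Its contribution is

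$$e^{-\mu/\epsilon x}\,\frac{c}{\pi x}\int\frac{dy}{y^2}\,\big\langle \mathbf 1_{|y|M>\epsilon}\,F\big\rangle .$$

Let $z=\sup_{s<t}yZ(s)$. For any $\eta>0$, let $\ell$ be the length of the set of times at which $yZ>z-\eta$. Right-continuity gives $\ell>0$. Using the Cauchy–Schwarz inequality for the lower bound,

$$\frac{\ell^2\,e^{x(z-\eta)-Y}}{\int_0^te^{-X_w}ds}\le I\le e^{xz+Y}\int_0^te^{X_w}ds .$$

Step 1 and Markov's inequality show that $x^{-1}\ln I\to z$ in probability, uniformly for bounded $c$. Hence $F\to1$ for $z>1$ and $F\to0$ for $z<1$.

The measure $y^{-2}dy\,\langle\mathbf 1_{|y|M>\epsilon}\cdots\rangle$ is finite and $F\le1$, so we may pass to the limit. The condition $z>1$ means $y>1/\sup Z$ or $y<-1/|\inf Z|$. Integrating $y^{-2}$ over these two ranges gives $\sup Z+|\inf Z|$.

The contribution is therefore $N[1+o(1)]/(\pi x)$. Letting $\epsilon\to0$ in Step 2 completes the derivation. ∎

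### E. Heat release caused by the centres

Result 3 concerns the heat released up to a given time. Rates derived from it are to be read as integrated between two fixed times.

**Result 4.** *(a) At low $T_1$, in the limit $c\to0$, $x_{max}\to\infty$ with $c\ln x_{max}$ fixed,*

$$\dot Q=q\,(T_1^2-T_0^2)\Big[\frac1t+\frac{\dot N(t)}{\pi}\ln x_{max}\Big]. \tag{11}$$

*(b) For $T_n^*<T_1<T_a^*$ and any $c$, in the limit $u_m\to\infty$ at fixed temperatures,*

$$\frac{\partial\dot Q}{\partial(T_1^2)}=\frac{q\,\dot N(t)}{\pi}\,\ln\frac{T_a^*-T_n^*}{T_1-T_n^*}. \tag{12}$$

*Derivation.* (a) Split the barrier integral in Eq. (4) at a fixed $x_0$. As $c\to0$, the probability of any centre with $m_j>1$ vanishes, and the exponential formula gives $\langle(e^{X_w}-1)^2\rangle\to0$. Hence $I\to t$ in probability, and the range $x<x_0$ gives the static result.

By Eq. (10), the range $x>x_0$ adds

$$\frac N\pi\ln\frac{x_{max}}{x_0}\,[1+o(1)]+O(e^{-x_0/2}),$$

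where the $o(1)$ term vanishes as $x_0\to\infty$, uniformly in $c$. Take the stated limit first and then let $x_0\to\infty$. The result does not depend on $E$, so the energy integral gives Eq. (11).

(b) Only barriers with $u>u_1=u_mT_1/T_n^*$ respond to a change of $T_1$. For these, $x=u-u_m+O(1)$ at fixed $E$ and $t$, and $x$ grows with $u_m$. Equation (10) gives

$$\int_{u_1}^{u_{max}}(1-S)\,du\to\frac N\pi\ln\frac{u_{max}-u_m}{u_1-u_m}=\frac N\pi\ln\frac{T_a^*-T_n^*}{T_1-T_n^*}.$$

The bound $1-S\le\min(1,\mathrm{const}/x)$ for $x>0$, together with the exponential decay of $\partial_Tn$ in $E$, allows this limit inside the energy integral. This gives Eq. (12). ∎

Integrating the logarithm in Eq. (12) over $T_1^2$, starting at $T_n^*$, gives

$$G(T_1)=(T_1^2-T_n^{*2})\ln\frac{T_a^*-T_n^*}{T_1-T_n^*}+\tfrac12(T_1-T_n^*)(T_1+3T_n^*). \tag{13}$$

We set $G=0$ below $T_n^*$ and $G=G(T_a^*)$ above $T_a^*$. The normal amplitude is

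$$Q_n=q\,[\min(T_1,T_n^*)^2-T_0^2]. \tag{14}$$

Joining the two limits, we obtain

$$\boxed{\;\dot Q=\frac{Q_n}{t}+\frac{\dot N(t)}{\pi}\Big[Q_n\ln x_{max}+q\,G(T_1)\Big]\;} \tag{15}$$

**Steady creep.** For $Z_j=v_jt$ we can go beyond the leading logarithm. Here $X\equiv X(t)$ is Lorentzian with half-width $N=\dot Nt$, and

$$\frac{t\,e^X}{I}=\max(X,0)+\frac{|X|}{e^{|X|}-1}.$$

The factor $W$ in Eq. (6) cuts off the first term at $X=x_{max}+O(\ln x_{max})$. Its mean is thus $(N/\pi)\ln(x_{max}/N)$, with an error $O(\ln x_{max}/x_{max})$ at fixed $N$.

The second term is given by Binet's formula for the digamma function,

$$\psi(z)=\ln z-\frac1{2z}-2\int_0^\infty\frac{v\,dv}{(v^2+z^2)(e^{2\pi v}-1)} .$$

With $z=N/2\pi$, its mean is $1+(N/\pi)[\ln z-\psi(1+z)]$. Adding the two, we find at low $T_1$ and for any fixed $N$

$$\dot Q=\frac{Q_n}{t}+\frac{Q_n\dot N}{\pi}\Big[\ln\frac{x_{max}}{2\pi}-\psi\Big(1+\frac N{2\pi}\Big)\Big]. \tag{16}$$

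For $x_{max}=500$, the bracket falls only from 4.95 to 4.72 as $N$ grows from 0 to 1. The second term is therefore a nearly constant $P_{ax}$, proportional to $T_1^2-T_0^2$. The leading logarithm alone is $\ln x_{max}=6.2$, which indicates the accuracy of that coefficient in Eq. (15).

## III. Heat release of amorphous organic materials

Consider two-state centres with switching rates $\gamma$. The range of such a history is reached at its first switch, so $N=c\langle1-e^{-\gamma t}\rangle$.

Give the centres the kind of rate distribution that Ref. [1] assigned to the anomalous TLSs. This is a weight $\nu_0\,d\gamma/\gamma$ between $1/\tau$ and a large upper rate, plus a peak of weight $\nu_1$ at $1/\tau$. Then

$$\dot N=\Big(\frac{\nu_0}t+\frac{\nu_1}\tau\Big)e^{-t/\tau},$$

and Eq. (15) becomes exactly Eq. (2), with

$$\frac{Q_a}{\nu_0}=\frac{P_{ax}\tau}{\nu_1}=\frac{Q_n\ln x_{max}+qG(T_1)}{\pi}. \tag{17}$$

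The rate distribution remains an input, but the temperature dependence of both anomalous amplitudes is now derived. The time $\tau$ belongs to the centres, so it is independent of the barrier of the TLS that releases the heat.

### A. Heat release of PMMA

Equation (17) makes $Q_a$ and $P_{ax}$ proportional to $T_1^2-T_0^2$ at low $T_1$, as reported. By Result 1, a fixed peak cannot do this.

The $1/t$ amplitude exceeds Eq. (1) by the factor $1+(\nu_0/\pi)\ln x_{max}$. This allows the spectral density deduced from the heat release to exceed that deduced from a faster heat capacity measurement, as found for PMMA.

Spectral holes in PMMA broaden with an extra $t^{1/2}$ term [5]. Ref. [1] rejected the fixed distribution that fits this term because it gives $T_1^{5/2}$.

In the present model, the centres contribute a hole width proportional to $\Omega(t)$. For monotone histories $N=\Omega$, and for symmetric two-state centres $N(t)=2\Omega(t/2)$. If the centres cause the extra broadening, the excess heat release is therefore proportional to $(T_1^2-T_0^2)\,t^{-1/2}$, and the conflict disappears.

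### B. Heat release of 3-methylpentane/2,3-dimethylbutane, pentanol-2 and polystyrene

For $N\propto t^{H}$, Eq. (15) gives $a=1-Hf$, where $f$ is the share of the stress term. With $H=1/2$, the reported exponents 0.70 and 0.69 of the first two materials correspond to $f\approx0.6$. Neither material saturates at $T_n^*$, in agreement with Eq. (12).

The giant term follows $\dot N$, so it ends as abruptly as the centres stop moving. A fixed ensemble is a positive sum of exponentials, and its logarithmic decay rate can never increase. The model can thus accommodate the sharp final drop reported for the first material.

Polystyrene obeys the STM at low $T_1$ and short times, but is anomalous after cooling from 80 K. This is also expected. With the parameters of the next subsection, the relative weight of the stress term grows about thirtyfold between $T_1<T_n^*$ and $T_1>T_a^*$.

### C. Heat release of epoxy resin

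The text of Ref. [1] gives $T_n^*=3.6$ K and an ordinary barrier of 163 K. It also gives a maximum barrier of 2860 K, from internal friction in Stycast. These values yield $T_a^*\approx63$ K and, with $u_m=30$, $x_{max}\approx500$. Equation (13) then gives:

| $T_1$ (K) | 8 | 12 | 22 | 40 | $\ge63$ |
|---|---|---|---|---|---|
| $G$ (K$^2$) | 174 | 352 | 854 | 1702 | 2192 |

The slope against $T_1^2$ drops at $T_n^*$ but stays positive up to $T_a^*$. This agrees with the reported deviation near 3 K and the continued growth up to 22 K. The value 60 K in Ref. [1] came from an extrapolation against $T_1^2-T_0^2$, so its closeness to 63 K is not a test.

A direct test is the ratio

$$\frac{\dot Q(22\,\mathrm K)-\dot Q(12\,\mathrm K)}{\dot Q(12\,\mathrm K)-\dot Q(8\,\mathrm K)}\approx2.8 .$$

This asymptotic value does not depend on time, on $P_0$, or on the dynamics of the centres. Doubling $T_a^*$ changes it only to 3.2. A single anomalous population with a high freezing temperature [2] gives 4.25.

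The typical barrier shift required is small. For $N\sim1$ its half-width is at most about $E_0/2\approx5k_B$ K. Only a fraction $N/(\pi x_{max})\sim10^{-3}$ of the highest barriers is brought into the measuring window.

## IV. Discussion

Three conclusions follow.

1. With a flat energy distribution, a slow decay combined with the quadratic temperature law cannot come from any fixed barrier distribution. It follows directly from moving barriers.
2. Elastic centres provide a relaxation channel whose time dependence is independent of barrier height. One function $N(t)$ governs the anomalous term at all $T_1$.
3. The same channel produces the giant heat release, with the temperature dependence (13).

The long tail of the elastic field is essential for the third conclusion. For any stress history, Eq. (3) implies

$$1-S\le\mathrm{Prob}(\sup X>x/2)+e^{-x/2}.$$

A Gaussian stress of comparable width would leave the high barriers untouched.

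The model has limits.

- **Asymmetry shifts.** Assumption (i) is most plausible for nearly inversion-symmetric TLSs, whose asymmetry couples weakly to strain [17]. A sudden asymmetry shift $\delta$ before relaxation would replace the energy integral by
$$\tfrac12\int_{-\infty}^{\infty}(E+\delta)\,[n(E,T_f)-n(E+\delta,T_0)]\,dE=\tfrac{\pi^2k_B^2}{12}(T_f^2-T_0^2)+\tfrac{\delta^2}{4}.$$
The extra term drops out of derivatives with respect to $T_1$, but adds a background. Such a background, like any heat from the centres themselves, must be small or subtracted.
- **The centres.** We have not identified them. Their near field must shift barriers by amounts comparable to the maximum barrier, as the stress in Ref. [1] must. They must also not discharge the high barriers during cooling.
- **The cutoff time.** We do not derive the reported growth of $\tau$ with $T_1$ or its fall with $T_0$. The latter makes assumption (iii) the most exposed one.
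- **The exponent in epoxy.** Equation (15) gives a somewhat steeper decay at low $T_1$ than at high $T_1$, whereas Ref. [1] reports an unchanged power law. A refit of the original curves is needed to assess this.
- **Inorganic materials.** We make no claim for them. In NbTi the slope against $T_1^2$ is reported to be constant over a wide range [2], unlike Eq. (12).

## V. Summary

We have solved the tunneling model with barriers that move under local stress. Within its assumptions, the model replaces the fitted anomalous amplitudes and the temperature-dependent barrier of Ref. [1] by the single law (15). This law gives the quadratic low-temperature dependence, which the fixed $\delta$-peak cannot give, and supplies a barrier-independent relaxation channel. It also predicts a logarithmic decrease of the slope against $T_1^2$, which can be checked on existing data. Table I lists the time dependences.

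**Table I.** Anomalous term of Eq. (15) for different motions of the centres. The temperature factor is the same in every row.

| Motion of a centre | $N(t)\propto$ | Anomalous heat release $\propto$ |
|---|---|---|
| Steady creep | $t$ | constant |
| Two states, one rate | $1-e^{-t/\tau}$ | $e^{-t/\tau}$ |
| Random walk | $t^{1/2}$ | $t^{-1/2}$ |
| Andrade creep | $t^{1/3}$ | $t^{-2/3}$ |
| Two states, rates uniform in $\ln\gamma$ | $\ln t$ | $t^{-1}$ |

**List of Symbols**

| Symbol | Meaning |
|---|---|
| $a$, $b$ | Local exponents of time and temperature |
| $c$ | Concentration of centres, in units set by their coupling |
| $G$ | Temperature factor of the giant heat release |
| $I$ | Time integral of $e^X$ |
| $N$, $\Omega$ | Mean range and mean displacement of a centre, multiplied by $c$ |
| $S$ | Surviving fraction of the excess occupation |
| $T_n^*$, $T_a^*$ | Freezing temperatures of the ordinary and the highest barriers |
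| $u$, $u_m$ | Reduced barrier $2V/E_0$ and its value in the measuring window |
| $x$ | Reduced barrier measured from the window |
| $X$ | Stress-induced reduction of $u$ |
| $Z$ | History of one centre |
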